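\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathcal Z}
\newcommand{\SR}{\mathcal R}
\newcommand{\HR}{\mathcal H}
\newcommand{\Pol}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\zar}[1]{\overline{#1}^{Zar}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\A}{A}

\begin{document}

\title[Rational continuous functions on singular sets]{Rational continuous functions and their signs on singular real algebraic sets}
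\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a central real algebraic set. We give a necessary and sufficient condition for all the rational continuous functions on $X$ to be regulous, and we describe these functions and their signs when the condition fails. Every continuous semi-algebraic function on $\R^m$ is the restriction of a rational continuous function on a normal set of dimension $m+2$. On the other hand, if all the multiplicities of $X$ are odd, then every rational continuous function on $X$ has the sign of a regulous function.
\end{abstract}

\maketitle

\section{Introduction}

Rational continuous functions entered real algebraic geometry through the work of W.~Kucharz \cite{Ku}, of J.~Koll\'ar and K.~Nowak \cite{KN}, and of G.~Fichou, J.~Huisman, F.~Mangolte and J.-P.~Monnier \cite{FHMM}. A real algebraic set $X\subset\R^n$ carries two rings of such functions. The ring $\SR_0(X)$ consists of the continuous functions that are regular on a dense Zariski open subset of $X$. Its subring $\SR^0(X)$ of regulous functions consists of the restrictions of rational continuous functions on $\R^n$. We assume in this introduction that $X$ is central, i.e.\ that its nonsingular points are dense for the euclidean topology. The elements of $\SR_0(X)$ are then semi-algebraic.

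Monnier \cite{Mo} built a semi-algebraic geometry on regulous functions. He proved that the sign of a regulous function $f$ is a sum of signs of polynomial functions, and that a single polynomial is enough exactly when the zero set of $f$ is Zariski closed. Much less is known about $\SR_0(X)$. The two rings coincide if $X$ is nonsingular \cite{KN} or has isolated singularities \cite{Mo}. They differ on the surface $x^3=(1+z^2)y^3$, where $x/y$ restricts to $(1+z^2)^{1/3}$ on the singular line \cite{KN}. An example on a reducible surface in \cite[Sect.~3]{Mo} shows that the sign of a rational continuous function need not be a sum of signs of polynomials. There are criteria for a given function to be regulous \cite{KN,KKK}, or to have the sign of a regulous function \cite[Sect.~7]{Mo}. To our knowledge, three questions remained: which functions can appear on the singular locus, for which $X$ the two rings are equal, and what the signs are in general. We answer them here.

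The second section contains the tools. In the third section we show that there is no constraint at all on the singular locus, even if $X$ is normal.

\medskip
\noindent{\bf Theorem A.}\\
Let $\varphi:\R^m\to\R^r$ be a continuous semi-algebraic map. There exist a normal, central, irreducible real algebraic set $X$ of dimension $m+2$ that contains $\R^m$ as a linear subspace and is nonsingular outside it, and a rational continuous map $X\to\R^r$ whose restriction to $\R^m$ is $\varphi$.
\medskip

The dimension $m+2$ cannot be lowered unless $\varphi$ is rational.

In the fourth section we solve the extension problem of Koll\'ar and Nowak for all central sets. A branch of $X$ along an irreducible subset $Y$ is, roughly, a real divisor lying over $Y$ in the normalization of a subvariety of $X$ of dimension $\dim Y+1$ (Definition \ref{defbranch}).

\medskip
\noindent{\bf Theorem B.}\\
Let $X$ be a central real algebraic set. Then $\SR_0(X)=\SR^0(X)$ if and only if, for every irreducible real algebraic set $Y\subset\Sing(X)$, each semi-algebraic function on $Y$ that is rational on all the branches of $X$ along $Y$ is rational on $Y$.
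\medskip

The fifth section shows that finitely many functions always account for the difference between the two rings. This gives a description of all the signs.

\medskip
\noindent{\bf Theorem C.}\\
Let $X$ be a central real algebraic set. There exist $f_1,\ldots,f_r\in\SR_0(X)$ such that, if $B=\Pol(X)[f_1,\ldots,f_r]$ and if a $B$-partition is a finite partition of $X$ into boolean combinations of zero sets of elements of $B$, then:\\
1) a continuous function on $X$ is rational if and only if it is a quotient of two elements of $B$ on each piece of some $B$-partition;\\
2) a continuous semi-algebraic function on $X$ has the sign of a rational continuous function if and only if it has the sign of an element of $B$ on each piece of some $B$-partition.
\medskip

Here $\Pol(X)$ is the ring of polynomial functions on $X$. In the last section we give a local condition under which no new sign appears.

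\medskip
\noindent{\bf Theorem D.}\\
Let $X$ be a central real algebraic set with odd multiplicity at every point, for instance a real algebraic set that is a $C^1$ submanifold of $\R^n$. Then every rational continuous function on $X$ has the same sign as a regulous function.
\medskip

On such a set, which may carry non-regulous rational continuous functions, the three main theorems of \cite{Mo} therefore hold for the whole ring $\SR_0(X)$. We show that Theorem D is false for topological manifolds. Its hypothesis is only a sufficient condition: we do not have a necessary and sufficient one in terms of the branches of $X$ alone.

\section{Hereditarily rational functions on semi-algebraic sets}

We follow the conventions of \cite{BCR}. All the real algebraic varieties we meet are affine, and we identify them with real algebraic sets. We write $\Z(f)$ for the zero set of $f$, $\overline T$ and $\zar T$ for the euclidean and Zariski closures of $T$, and $\K(Y)$ for the function field of an irreducible set $Y$. The ring $\A(X)$ of algebraically constructible functions \cite{MP} is the ring of sums of signs of polynomial functions on $X$ \cite{PS}.

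Let $S$ be a closed semi-algebraic set and let $a,b$ be continuous semi-algebraic functions on $S$. We use the following facts from \cite[Sect.~2.6]{BCR}.
\begin{itemize}
\item[(L1)] If $\Z(a)\subset\Z(b)$, then $b^N=ac$ for some $N\geq1$ and some continuous semi-algebraic function $c$ on $S$.
\item[(L2)] If $\varphi$ is continuous and semi-algebraic on $S\setminus\Z(a)$, then $a^N\varphi$, extended by $0$, is continuous on $S$ for $N$ large.
\item[(L3)] The function $a$ is bounded by a polynomial, and it extends to a continuous semi-algebraic function on the ambient space.
\end{itemize}

\begin{defn} (cf.\ \cite{KN,KKK})
Let $f$ be a function defined on a semi-algebraic set $T\subset\R^n$. We say that $f$ is \emph{rational on $T$} if $qf=p$ on $T$ for some polynomials $p,q$ such that $q$ vanishes identically on no irreducible component of $\zar T$. We say that $f$ is \emph{hereditarily rational on $T$} if it is rational on $T\cap V$ for every real algebraic set $V$. If $S$ is closed, $\HR(S)$ denotes the ring of continuous hereditarily rational functions on $S$.
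\end{defn}

Rationality on $T$ does not depend on the values of $f$ on a Zariski nowhere dense subset of $\zar T$. To check hereditary rationality, it is enough to consider the irreducible sets $V$ in which $T\cap V$ is Zariski dense. By noetherian induction, $f$ is hereditarily rational on $T$ if and only if
\begin{itemize}
\item[$(*)$] there are a finite partition of $\R^n$ into Zariski constructible sets $C_i$ and polynomials $p_i,q_i$ such that $q_i\neq0$ and $f=p_i/q_i$ on $T\cap C_i$.
\end{itemize}
This property is preserved by pull-back under regular maps. If $X$ is a real algebraic set, then $\HR(X)=\SR^0(X)$ by \cite{KN}.

The next three lemmas adapt arguments of \cite{KN} to semi-algebraic sets.

\begin{lem}\label{restriction}
Let $V$ be nonsingular and irreducible, let $U\subset V$ be open and semi-algebraic, and let $g$ be continuous on $\overline U$ and rational on $U$. If $D\subset V$ is irreducible of codimension one and $\overline U\cap D$ is Zariski dense in $D$, then $g$ is rational on $\overline U\cap D$.
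\end{lem}

\begin{proof}
We may assume $g\neq0$. The local ring of $V$ along $D$ is a discrete valuation ring. So on a dense subset of $U$ we have $g=\tau^ka/b$, where $k\in\mathbb Z$, the polynomial $\tau$ vanishes on $D$, and the polynomials $a,b$ do not vanish identically on $D$. Continuity at a point of $\overline U\cap D$ where $ab\neq0$ gives $k\geq0$. Then $bg=\tau^ka$ on $\overline U$.
\end{proof}

\begin{lem}\label{orthant}
Let $V$ be nonsingular, let $E=\bigcup E_j$ be a possibly empty simple normal crossings divisor in $V$, and let $U$ be a union of connected components of $V\setminus E$. A function that is continuous on $\overline U$ and rational on $U$ belongs to $\HR(\overline U)$.
\end{lem}

\begin{proof}
We may assume $V$ irreducible, and we use induction on $\dim V$. Let $T\subsetneq V$ be irreducible with $\overline U\cap T$ Zariski dense in $T$.

Suppose $T\subset E_j$. Locally $U$ is a union of orthants. Hence $\overline U\cap E_j=\overline{U_j}$, where $U_j$ is a union of connected components of $E_j\setminus\bigcup_{k\neq j}E_k$. The function is rational on $U_j$ by Lemma \ref{restriction}, and we apply the induction hypothesis to $E_j$.

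Suppose $T\not\subset E$. There are a Zariski open subset $V'$ of $V\setminus E$ meeting $T$ and a nonsingular irreducible hypersurface $V_1$ of $V'$ containing $T\cap V'$. The set $U\cap V_1$ is a union of connected components of $V_1$, and we conclude in the same way.
\end{proof}

\begin{lem}\label{extension}
Let $S\subset\R^n$ be closed and semi-algebraic and let $W\subset\R^n$ be algebraic. Every $f\in\HR(S\cap W)$ extends to an element of $\HR(S)$ which, on $S\setminus W$, is a quotient of polynomials with nowhere vanishing denominator.
\end{lem}

\begin{proof}
We use noetherian induction on $W$, and we may assume $S\cap W\neq\emptyset$. There is an algebraic set $W'\subsetneq W$ such that $f$ is a quotient of polynomials on $S\cap W\setminus W'$. After subtracting an extension of $f|_{S\cap W'}$ given by the induction hypothesis, we may also assume $f=0$ on $S\cap W'$. We then have $qf=p$ on $S\cap W$ for polynomials $p,q$ with $S\cap W\cap\Z(q)=S\cap W'$. Let $h$ be a polynomial with $\Z(h)=W$, and set
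$$F=\frac{pq^{2N-1}}{q^{2N}+h^2}\ \text{ on }S\setminus W',\qquad F=0\ \text{ on }S\cap W'.$$
Only the continuity of $F$ at the points of $S\cap W'$ has to be checked.

Let $\tilde f$ be a continuous semi-algebraic extension of $f$ to $S$. By (L1) we have $|p-q\tilde f|\leq c|h|^\theta$ on $S$, with $c$ continuous and $0<\theta\leq1$. Since $|h|^\theta|q|^{2N-N\theta}\leq q^{2N}+h^2$, we get
$$|F|\leq|\tilde f|+c|q|^{N\theta-1}$$
as soon as $N\theta>1$. The right-hand side is continuous and vanishes on $S\cap W'$.
\end{proof}

\section{Rational continuous functions on normal real algebraic sets}

An irreducible real algebraic set $X$ is normal if $\Pol(X)$ is integrally closed. In that case a subvariety of codimension one is not contained in $\Sing(X)$, and the restriction to it of a rational continuous function is rational by Lemma \ref{restriction}. In codimension two we have the following result, which is Theorem A.

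\begin{thm}\label{universal}
Let $\varphi=(\varphi_1,\ldots,\varphi_r):\R^m\to\R^r$ be continuous and semi-algebraic. There is a normal, central, irreducible real algebraic set $X\subset\R^m\times\R^k\times\R$ of dimension $m+2$, with coordinates $(y,u,t)$, such that:\\
1) $X\cap\Z(t)$ is the subspace $Y=\R^m\times\{0\}$, and $\Sing(X)\subset Y$;\\
2) for $i=1,\ldots,r$, the function equal to $u_i/t$ on $X\setminus Y$ and to $\varphi_i$ on $Y$ is continuous.
\end{thm}

\begin{proof}
\emph{An algebraic cover of the graph.} Let $\Gamma$ be the graph of $\varphi$ and let $V=\zar\Gamma$. By the finiteness theorem \cite[Thm.~2.7.2]{BCR}, we can write $\Gamma=\bigcup_j\{g_{j1}\geq0,\ldots,g_{js}\geq0\}$ with $s\geq1$. The algebraic set
$$W_0=\bigcup_j\{(y,a,b)\in V\times\R^s\,|\,b_i^2=g_{ji}(y,a)\text{ for all }i\}$$
projects onto $\Gamma$ with finite fibres. By (L3) there is a polynomial $\rho(y)$ with $|a|^2+|b|^2\leq\rho(y)$ on $W_0$. We add one more coordinate, whose square is $\rho-|a|^2-|b|^2$. This gives a real algebraic set $W\subset\R^m\times\R^k$ of dimension $m$, with $k\geq3$, that projects onto $\R^m$ and whose points $(y,w)$ satisfy
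$$|w|^2=\rho(y),\qquad w_i=\varphi_i(y)\quad(i=1,\ldots,r).$$

\emph{The equations.} Let $\mathcal C$ be the complex Zariski closure of the set of points $(y,tw,t)$ with $(y,w)\in W$ and $t\neq0$. It has dimension $m+1$, it contains $\C^m\times\{0\}$, and $\mathcal C_0=\mathcal C\cap\{t=0\}$ has dimension at most $m$. Its ideal is generated by real polynomials that are homogeneous in $(u,t)$. Multiplying them by monomials in $(u,t)$, we get real polynomials $A_1,\ldots,A_l$, homogeneous of the same degree $e\geq2$ in $(u,t)$, whose common complex zero set is $\mathcal C$, and such that the polynomials $a_i(y,w)=A_i(y,w,1)$ generate the ideal of $W$. We may take $A_1=t^{e-2}(|u|^2-\rho t^2)$.

Let $\mathcal X$ be the affine scheme over $\R$ defined by the $k-1$ equations
$$\sum_ic_{0i}A_i^2=t^{2e+1},\qquad\sum_ic_{ji}A_i=t^{e+1}\quad(j=1,\ldots,k-2),$$
where the $c_{ji}$ are general real numbers with all $c_{0i}>0$. Each equation is a general member of a linear system with base locus $\mathcal C_0$. By Bertini's theorem, $\mathcal X$ is smooth of dimension $m+2$ outside $\mathcal C_0$. No component of $\mathcal X$ lies in $\mathcal C_0$, since each has dimension at least $m+2$. So $\mathcal X$ is a complete intersection that is regular in codimension one, and it is normal by Serre's criterion. Its irreducible components are therefore disjoint. Let $\mathcal X_1$ be the one containing $Y$, and let $X$ be its set of real points.

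\emph{Continuity.} At a point of $X$ with $t=0$, the first equation gives $A_i=0$ for all $i$. The point lies in $\mathcal C$, where $|u|^2=\rho t^2$, so $u=0$. Thus $X\cap\Z(t)=Y$. At a point of $X\setminus Y$ we put $w=u/t$, and the equations become
\begin{equation}\label{dehom}
t=\sum_ic_{0i}a_i(y,w)^2=\sum_ic_{ji}a_i(y,w)\qquad(j=1,\ldots,k-2).
\end{equation}
Consider a sequence in $X\setminus Y$ converging to $(y_0,0,0)$. Along it every $a_i(y,w)$ tends to $0$. Since $a_1=|w|^2-\rho(y)$, the vectors $w$ are bounded. Each of their limit points $w^0$ satisfies $(y_0,w^0)\in W$. Hence $w_i$ tends to $\varphi_i(y_0)$ for $i\leq r$, which proves 2).

\emph{Centrality.} The differentials $da_i$ have rank $k$ at a general point of each $m$-dimensional component of $W$. As the $c_{ji}$ are general, the $k-2$ forms $\sum_ic_{ji}\,da_i$, $j\geq1$, are independent at every point $(y_0,w^0)$ of $W$ outside a subset of dimension less than $m$. Near such a point, \eqref{dehom} defines a manifold of dimension $m+2$ on which $t>0$ outside $W$. So $(y_0,0,0)$ is a limit of real points of $\mathcal X$ with $t\neq0$, and these points eventually lie on $\mathcal X_1$. The points $y_0$ obtained in this way are dense in $\R^m$. Hence $X\setminus Y$ is dense in $X$.

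The points of $X\setminus Y$ are smooth real points of $\mathcal X_1$. So $X$ is Zariski dense in $\mathcal X_1$, and $\Pol(X)$ is the coordinate ring of $\mathcal X_1$. It follows that $X$ is irreducible, normal and central of dimension $m+2$, and that $\Sing(X)\subset Y$.
\end{proof}

In particular, every closed semi-algebraic subset $T$ of $\R^m$ is the zero set of a rational continuous function on a normal central set. Indeed, take $\varphi_1$ with zero set $T$ and consider $(u_1/t)^2+t^2$. We also get the exact form that \cite[Thm.~A]{Mo} takes for rational continuous functions.

\begin{cor}\label{power}
Let $X$ be a central real algebraic set with $\dim\Sing(X)\leq m$, where $m\geq0$. Then $2^m\sign(f)\in\A(X)$ for every $f\in\SR_0(X)$. The factor $2^m$ cannot be replaced by a smaller positive integer, even if $X$ is normal of dimension $m+2$.
\end{cor}

\begin{proof}
By Lemma \ref{orthant}, $f$ satisfies $(*)$ on $X\setminus\Sing(X)$. So the function equal to $\sign(f)$ on this set and to $0$ on $\Sing(X)$ lies in $\A(X)$. On a real algebraic set of dimension at most $m$, the product of any constructible function by $2^m$ is algebraically constructible \cite[Thm.~2.8]{MP}. This gives the first assertion.

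For $m\geq1$, apply Theorem \ref{universal} to $\varphi=\max(0,\min(y_1,\ldots,y_m))$. Suppose $\kappa\sign(\varphi)=\sum_j\sign(p_j)$ on $\R^m$, with $\kappa$ an integer. Choose positive weights $n_i$ such that distinct monomials of the $p_j$ have distinct weighted degrees. For small $\tau>0$, add the values of both sides at the $2^m$ points $(\pm\tau^{n_1},\ldots,\pm\tau^{n_m})$. At these points each nonzero $p_j$ has the sign of one of its terms, so it contributes $0$ or $\pm2^m$. The left-hand side contributes $\kappa$. Hence $2^m$ divides $\kappa$.
\end{proof}

\section{Regulous functions and branches}

We work with closed semi-algebraic sets, so that the results also apply to the graphs considered in the next section. Throughout this section, $S\subset\R^n$ is a closed semi-algebraic set and $Y\subset\R^n$ is an irreducible algebraic set in which $S\cap Y$ is Zariski dense.

\subsection{Branches}

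\begin{defn}\label{defbranch}
A \emph{branch of $S$ along $Y$} is a triple $(N,D,\nu)$ where:\\
$\bullet$ $N$ is a nonsingular irreducible real algebraic variety of dimension $\dim Y+1$, and $\nu:N\to\R^n$ is a regular map that is birational onto $\zar{\nu(N)}$;\\
$\bullet$ $D\subset N$ is irreducible of codimension one and $\zar{\nu(D)}=Y$;\\
$\bullet$ the set $D_S=D\cap\overline U$ is Zariski dense in $D$, where $U$ is the interior of $\nu^{-1}(S)$.\\
A function $\varphi$ on $S\cap Y$ is \emph{rational on the branch} if $\varphi\circ\nu$ is rational on $D_S$.
\end{defn}

If $S$ is algebraic, the last condition means that $\nu(N)\subset S$, and then $D_S=D$. In all cases $\K(D)$ is a finite extension of $\K(Y)$.

To pass from branches to divisors of any dimension we use hyperplane sections, in the spirit of \cite{KKK}.

\begin{lem}\label{bertini}
Let $D\subset\R^p$ be irreducible of dimension at least $2$. Let $\psi$ be a semi-algebraic function on a Zariski dense semi-algebraic subset $T$ of $D$, and assume that $\psi$ is not rational on $T$. Then every nonempty Zariski open set of affine hyperplanes contains a hyperplane $H$ such that $D\cap H$ is irreducible of dimension $\dim D-1$, the set $T\cap H$ is Zariski dense in it, and $\psi$ is not rational on $T\cap H$.
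\end{lem}

\begin{proof}
After removing a proper algebraic subset of $D$, we may assume that $T$ is open in the nonsingular locus of $D$ and that $\psi$ is a Nash function. For each connected component $T_i$ of $T$, the complex Zariski closure $\Gamma_i$ of the graph of $\psi|_{T_i}$ is irreducible and generically finite over the complexification $D_\C$. Since $\psi$ is not rational, either some $\Gamma_i$ has degree greater than $1$ over $D_\C$, or two of the $\Gamma_i$ are distinct.

The real hyperplanes that meet the corresponding one or two sets $T_i$, transversally at some point of each, form a nonempty euclidean open set. So we can take $H$ general among them. By Bertini's irreducibility theorem \cite[Thm.~6.3]{Jo}, the set $D_\C\cap H$ and its preimages in these $\Gamma_i$ are irreducible. The preimages have the same degrees as the $\Gamma_i$, and they are distinct if the $\Gamma_i$ are. By dimension, they are the Zariski closures of the graphs of $\psi|_{T_i\cap H}$. Hence $\psi$ is not rational on $T\cap H$.
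\end{proof}

\subsection{The extension theorem}

\begin{thm}\label{trace}
Let $\varphi$ be a semi-algebraic function on $S\cap Y$. The following properties are equivalent:\\
a) There exist a polynomial $h$, not identically zero on $Y$, and a continuous function $f$ on $S$ that is hereditarily rational on $S\setminus Y$ and equal to $h\varphi$ on $S\cap Y$.\\
b) The function $\varphi$ is rational on every branch of $S$ along $Y$.
\end{thm}

\begin{proof}
Assume a), and let $(N,D,\nu)$ be a branch. The set $Z=\zar{\nu(N)}$ is not contained in $Y$, and $S\cap Z$ is Zariski dense in it. So $f$ is rational on $S\cap Z$, and $f\circ\nu$ is rational on the interior of $\nu^{-1}(S)$. By Lemma \ref{restriction}, $f\circ\nu$ is rational on $D_S$. Since $h\circ\nu$ is not identically zero on $D$, we get b).

Assume b). We prove, by noetherian induction on the algebraic sets $W$ containing $Y$, that a) holds with $S\cap W$ in place of $S$. The case $W=\R^n$ is the theorem. The function $\varphi$ is continuous outside a proper algebraic subset of $Y$, so the case $W=Y$ follows from (L2).

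Let $W\neq Y$, and let $Z$ be an irreducible component of $W$ not contained in $Y$. Let $W'$ be the union of $Y$, the other components of $W$, the singular locus of $Z$, and the Zariski closure of the boundary of $S\cap Z$ in $Z$. Then $W'\subsetneq W$, and the induction hypothesis gives a function $f'$ on $S\cap W'$.

By Hironaka's theorem there is a proper birational regular map $\pi:M\to Z$, with $M$ nonsingular, which is an isomorphism over $Z\setminus W'$ and such that $E=\pi^{-1}(W')$ is a simple normal crossings divisor. Let $E_j$ be the irreducible components of $E$, and put $Z_j=\zar{\pi(E_j)}$. We multiply $f'$ by a polynomial that is not identically zero on $Y$ and that vanishes on all the $Z_j$ strictly contained in $Y$.

The set $U=\pi^{-1}(S\setminus W')$ is a union of connected components of $M\setminus E$. As in Lemma \ref{orthant}, we have $\overline U\cap E_j=\overline{U_j}$, where $U_j$ is a union of connected components of $E_j\setminus\bigcup_{k\neq j}E_k$. Since $S$ is closed, $g=f'\circ\pi$ is defined and continuous on $\overline U\cap E$. We claim that
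\begin{equation}\label{claim}
g\text{ is rational on }U_j\text{ for every }j.
\end{equation}
We may assume $U_j\neq\emptyset$. Then $U_j$ is Zariski dense in $E_j$ and $S\cap Z_j$ is Zariski dense in $Z_j$. If $Z_j\not\subset Y$, then $f'$ is rational on $S\cap Z_j$, and \eqref{claim} follows. If $Z_j\subsetneq Y$, or if $Z_j=Y$ is a point, then $g$ is constant on $U_j$.

It remains to treat the case $Z_j=Y$ with $\dim Y\geq1$. We show that $\varphi\circ\pi$ is rational on $U_j\cap D$ for every irreducible $D\subset E_j$ such that $\zar{\pi(D)}=Y$ and $U_j\cap D$ is Zariski dense in $D$. Taking $D=E_j$ will give \eqref{claim}. We use induction on $\dim D$.

$\bullet$ Suppose $\dim D=\dim Y$. Complete an equation of $E_j$ to a regular system of parameters of the local ring of $M$ along $D$. On a Zariski open subset of $M$ meeting $D$, the added parameters define a nonsingular irreducible variety $N$ of dimension $\dim Y+1$ that meets $E_j$ transversally along $D\cap N$. It is not contained in $E$, so $\pi|_N$ is birational onto the Zariski closure of its image. Near a point of $U_j$, the set $U$ contains at least one side of $E_j$. By transversality, $U_j\cap D\cap N$ lies in the closure of $U\cap N$. So $(N,D\cap N,\pi|_N)$ is a branch of $S$ along $Y$, and b) shows that $\varphi\circ\pi$ is rational on $U_j\cap D$.

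$\bullet$ Suppose $\dim D>\dim Y$. The fibres of the complexified map from $D$ to $Y$ have positive dimension, so a general hyperplane section of $D_\C$ still dominates $Y_\C$. If $\varphi\circ\pi$ were not rational on $U_j\cap D$, Lemma \ref{bertini} would contradict the induction hypothesis.

This proves \eqref{claim}. By Lemma \ref{orthant} applied to each $E_j$, we have $g\in\HR(\overline U\cap E)$. By Lemma \ref{extension}, $g$ extends to some $G\in\HR(\overline U)$. Set $f=f'$ on $S\cap W'$ and $f=G\circ\pi^{-1}$ on $S\cap Z\setminus W'$. The natural map
$$\overline U\sqcup(S\cap W')\longrightarrow S\cap W$$
is proper and surjective, and the pull-back of $f$ is continuous. Hence $f$ is continuous. It satisfies $(*)$ on $S\cap W\setminus Y$ and it agrees with $f'$ on $S\cap Y$. This completes the induction.
\end{proof}

\begin{cor}\label{criterion}
Let $S$ be a closed semi-algebraic set. The following properties are equivalent:\\
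a) Every continuous semi-algebraic function that is rational on $S$ belongs to $\HR(S)$.\\
b) Let $Y$ be an irreducible algebraic set in which $S\cap Y$ is Zariski dense and which is not a component of $\zar S$. Then every semi-algebraic function on $S\cap Y$ that is rational on all the branches of $S$ along $Y$ is rational on $S\cap Y$.
\end{cor}

\begin{proof}
Suppose b) fails for $Y$ and $\varphi$. The function $f$ given by Theorem \ref{trace} is semi-algebraic. It is rational on $S$, because $Y$ contains no component of $\zar S$, and it is not rational on $S\cap Y$.

Suppose a) fails for $f$. Among the irreducible sets $Y$ such that $S\cap Y$ is Zariski dense in $Y$ and $f$ is not rational on $S\cap Y$, choose one of maximal dimension. It is not a component of $\zar S$. For each branch $(N,D,\nu)$ along $Y$, maximality shows that $f$ is rational on $S\cap\zar{\nu(N)}$. By Lemma \ref{restriction}, $f|_{S\cap Y}$ is rational on the branch. So b) fails.
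\end{proof}

Theorem B is the case where $S=X$ is a central real algebraic set. Indeed, the graph of a rational continuous function on $X$ is the closure of the graph of a regular function, so the function is semi-algebraic. Moreover $\Sing(X)$ contains no component of $X$. Finally, if $Y$ is neither a component of $X$ nor contained in $\Sing(X)$, there is a branch along $Y$ with $\K(D)=\K(Y)$, and the condition holds for $Y$.

\begin{ex}
Let $X_k=\Z(x^k-(1+z^2)y^k)\subset\R^3$ with $k\geq3$ odd, and let $Y$ be the $z$-axis. Up to birational equivalence, $X_k$ has one branch along $Y$. Its field is $\R(z,(1+z^2)^{1/k})$, so $\SR_0(X_k)\neq\SR^0(X_k)$. For $k=3$ this is the example of \cite{KN}.

Now let $X=X_3\cup X_5$. A function on $Y$ that is rational on both branches has degree dividing $3$ and $5$ over $\R(z)$, so it is rational. Any other irreducible curve in $X$ meets the nonsingular locus of $X_3$ or of $X_5$. Hence $\SR_0(X)=\SR^0(X)$, although this equality fails for both components of $X$.
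\end{ex}

\section{Signs of rational continuous functions}

\subsection{A finiteness theorem}

\begin{thm}\label{model}
Let $X\subset\R^n$ be a central real algebraic set. There exist $f_1,\ldots,f_r\in\SR_0(X)$ such that, if $S\subset\R^{n+r}$ is the graph of $(f_1,\ldots,f_r)$, the projection $S\to X$ identifies $\SR_0(X)$ with $\HR(S)$.
\end{thm}

\begin{proof}
Let $\pi:M\to X$ be a resolution of singularities. It is surjective because $X$ is central. By Lemma \ref{orthant}, $f\circ\pi\in\HR(M)$ for every $f\in\SR_0(X)$.

Let $Y\subset X$ be a nonempty algebraic subset. We claim that there are $g_1,\ldots,g_s\in\SR_0(X)$ such that each $f\in\SR_0(X)$ satisfies a relation
\begin{equation}\label{span}
qf=\sum_ip_ig_i\quad\text{on }Y,
\end{equation}
where $q$ and the $p_i$ are polynomials and $q$ vanishes identically on no component of $Y$. It is enough to treat each component separately, so we assume $Y$ irreducible. Partition $\pi^{-1}(Y)$ into finitely many nonsingular irreducible Zariski locally closed sets, and let $T_1,\ldots,T_l$ be those that dominate $Y$. The algebraic closure $L_j$ of $\K(Y)$ in $\K(T_j)$ is a finite extension of $\K(Y)$. The function $f\circ\pi$ is rational on $T_j$, and $f|_Y$ is semi-algebraic, so $f$ defines an element of $L_j$. The image of $\SR_0(X)$ in $\prod_jL_j$ spans a finite-dimensional vector space over $\K(Y)$, and we choose $g_1,\ldots,g_s$ whose images span it. For a given $f$ we obtain a relation of the form \eqref{span} on a dense Zariski open subset of each $T_j$. It holds on all of $T_j$ by continuity, since $T_j$ is nonsingular. The sets $\pi(T_j)$ cover $Y$ outside a proper algebraic subset, and the claim follows.

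The denominator $q$ depends on $f$, but we can now find an exceptional set that does not. Let $k=\dim Y$, let $S_Y$ be the graph of $(g_1,\ldots,g_s)|_Y$, and let $V=\zar{S_Y}$. There is an algebraic set $V'\subset V$ of dimension less than $k$ such that $V\setminus V'$ is nonsingular of pure dimension $k$ and $S_Y\setminus V'$ is a union of connected components of $V\setminus V'$. Each $k$-dimensional component of $V$ dominates a component of $Y$. So by \eqref{span} every $f\in\SR_0(X)$ is rational on $S_Y\setminus V'$. By Lemma \ref{orthant} it is hereditarily rational there. Let $Y'$ be the Zariski closure of the projection of $V'$ to $Y$. Then $\dim Y'<k$, and every $f\in\SR_0(X)$ satisfies $(*)$ on the part of $S_Y$ lying over $Y\setminus Y'$.

We apply this to $Y=X$, then to $Y'$, and so on until we reach the empty set. Let $f_1,\ldots,f_r$ be all the functions chosen along the way, and let $S$ be their graph. Every $f\in\SR_0(X)$ satisfies $(*)$ on $S$, so it belongs to $\HR(S)$. Conversely, the $f_i$ are regular on a dense Zariski open subset of $X$. By $(*)$, an element of $\HR(S)$ is regular on a smaller dense Zariski open subset.
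\end{proof}

\begin{rem}
Corollary \ref{criterion}, applied to the graph of a given family $f_1,\ldots,f_r$, tells whether this family is large enough. If it is not, Theorem \ref{trace} produces a function to be added. In general the $f_i$ cannot be taken integral over $\Pol(X)$, as the normal sets of Theorem \ref{universal} show. So $S$ is not obtained from the weak normalization of \cite{FMQ1}.
\end{rem}

\subsection{Signs of hereditarily rational functions}

The following result extends the last proposition of \cite{Mo} to closed semi-algebraic sets and to arbitrary continuous semi-algebraic functions, with no hypothesis on the zero set. As in \cite{Mo}, the proof glues along strata by means of \L ojasiewicz's inequality.

\begin{thm}\label{signs}
Let $\varphi$ be a continuous semi-algebraic function on a closed semi-algebraic set $S\subset\R^n$. The following properties are equivalent:\\
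a) There exists $f\in\HR(S)$ with $\sign(f)=\sign(\varphi)$ on $S$.\\
b) There are a finite partition of $\R^n$ into Zariski constructible sets $C_i$ and polynomials $p_i$ with $\sign(\varphi)=\sign(p_i)$ on $S\cap C_i$.\\
c) For each irreducible algebraic set $V$, there is a polynomial $p$ with $\sign(\varphi)=\sign(p)$ on $S\cap V$ outside a proper algebraic subset of $V$.
\end{thm}

\begin{proof}
By $(*)$, a) implies b), and b) clearly implies c). Assume c). We prove a) by noetherian induction on $\zar S$, the case $S=\emptyset$ being trivial. Apply c) to one component of $\zar S$. We get an algebraic set $W=\Z(h)$ strictly contained in $\zar S$ and a polynomial $p$ with $\sign(p)=\sign(\varphi)$ on $S\setminus W$. Replacing $p$ by $h^2p$, we may assume $p=0$ on $W$. By the induction hypothesis and Lemma \ref{extension}, there is $g\in\HR(S)$ with $\sign(g)=\sign(\varphi)$ on $S\cap W$.

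On $S$ we have $\Z(p)\subset\Z(h\varphi)$. By (L1),
\begin{equation}\label{loj1}
(h\varphi)^M=pc\quad\text{on }S
\end{equation}
with $c$ continuous. On the closed set $F=\{x\in S\,|\,g(x)\varphi(x)\leq0\}$ we have $\Z(h)\subset\Z(g)$. By (L1) and (L3), there are $N\geq1$, a continuous function $c'$ on $F$ and an everywhere positive polynomial $C$ such that
\begin{equation}\label{loj2}
g^{2N+1}=h^{2M+2}c'\quad\text{and}\quad|pc'|<C\quad\text{on }F.
\end{equation}
On $S\setminus W$ we set
$$\chi=\frac{p^2g^{2N}}{p^2g^{2N}+Ch^{2M+2}},\qquad f=p+g\chi,$$
and on $S\cap W$ we set $f=g$. The function $f$ satisfies $(*)$.

We check continuity at a point $x\in S\cap W$. If $\varphi(x)=0$, it follows from $|f|\leq|p|+|g|$. If $\varphi(x)\neq0$, then $g(x)\neq0$, and by \eqref{loj1} the function $h^{M+1}/p=hc/\varphi^M$ tends to $0$ at $x$. So $\chi$ tends to $1$ and $f$ tends to $g(x)$.

We check the sign at a point of $S\setminus W$. Outside $F$, both $p$ and $g$ have the nonzero sign of $\varphi$, and so does $f$. Where $\varphi=0$ we have $p=0$, hence $f=0$. At a point of $F$ where $\varphi\neq0$, \eqref{loj2} gives $|g\chi|\leq p^2|c'|/C<|p|$, so $f$ has the sign of $p$.
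\end{proof}

Theorem C follows. Take $f_1,\ldots,f_r$ and $S$ as in Theorem \ref{model}. The $B$-partitions of $X$ are the partitions cut out on $S$ by Zariski constructible sets. Assertion 1) is then $(*)$, and assertion 2) is the equivalence of a) and b) in Theorem \ref{signs}.

\section{Real algebraic sets with odd multiplicities}

\subsection{Signs and multiplicities}

The multiplicity of $X$ at $x$ is that of the local ring of $\Pol(X)$ at $x$. It equals the multiplicity of the complexification $X_\C$ at $x$.

If $X$ is a $C^1$ submanifold of dimension $d$ of $\R^n$, then $X$ is central and all its multiplicities are odd. Indeed, take a general real linear projection to $\R^d$. Its local degree on $X_\C$ at $x$ is the multiplicity, and it is a local diffeomorphism on $X$. So the local fibre over a general real point consists of one real point and of pairs of conjugate points.

The next theorem contains Theorem D. Its second assertion says that $f$ belongs to the class of Zariski-constructible functions recently introduced in \cite{CMS}. The polynomials $\mu$ in the proof are monoreal in the sense of \cite{FMQ2}.

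\begin{thm}\label{odd}
Let $X$ be a central real algebraic set with odd multiplicity at every point, and let $f\in\SR_0(X)$. There exists $g\in\SR^0(X)$ such that $\sign(f)=\sign(g)$ on $X$. Moreover, the graph of $f$ is Zariski constructible.
\end{thm}

\begin{proof}
Let $Y\subset X$ be irreducible. We claim that there is a monic polynomial $\mu\in\K(Y)[T]$ of odd degree such that, for all $y$ outside a proper algebraic subset of $Y$, the number $f(y)$ is the only real root of $\mu(y,T)$. This is clear if $Y$ is a component of $X$, so we assume $c=\dim X-\dim Y\geq1$.

The multiplicity of the local ring of $\Pol(X)$ along $Y$ is the multiplicity of $X$ at a general point of $Y$, so it is odd. It is the sum of the multiplicities along $Y$ of the components of $X$ containing $Y$. Hence one of these components, say $X_1$, has odd multiplicity $e$ along $Y$. Put $\mathcal Y=\Sp\Pol(Y)$, and let $\pi:\mathcal M\to\Sp\Pol(X_1)$ be a resolution of singularities such that $\mathcal E=\pi^{-1}(\mathcal Y)$ is a Cartier divisor. By the birational invariance of Segre classes \cite[Sect.~4.2, 4.3]{Fu},
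$$e[\mathcal Y]=(-1)^{c-1}\pi_*(\mathcal E^c).$$
So $\mathcal E$ contains an integral subscheme $\mathcal D$ of dimension $\dim Y$ whose function field $L$ has odd degree over $\K(Y)$. The field $L$ is real, and therefore the set $D$ of real points of $\mathcal D$ is Zariski dense in $\mathcal D$.

By Lemma \ref{orthant}, $f\circ\pi$ is rational on $D$. Let $\theta\in L$ be the corresponding element and let $\mu$ be its minimal polynomial over $\K(Y)$. Both extensions $\K(Y)\subset\K(Y)(\theta)\subset L$ have odd degree. Over a dense Zariski open subset of $\mathcal Y$ they come from finite \'etale maps
$$\mathcal D\longrightarrow\{\mu=0\}\longrightarrow\mathcal Y,$$
and $\theta=f\circ\pi$ at the points of $D$ above this open set. Let $y$ be a real point of it and let $a$ be a real root of $\mu(y,T)$. The fibre of $\mathcal D$ over $(y,a)$ has an odd number of complex points, so it has a real point. Evaluating $\theta$ there gives $a=f(y)$. This proves the claim.

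The claim shows that the graph of $f|_Y$ is generically the zero set of $\mu$. By noetherian induction, the graph of $f$ is Zariski constructible. The claim also gives $\sign(f(y))=\sign(-\mu(y,0))$ for general $y\in Y$. So $f$ satisfies condition c) of Theorem \ref{signs} with $S=X$, and it has the sign of an element of $\HR(X)=\SR^0(X)$.
\end{proof}

Applying \cite[Thm.~A, B, C]{Mo} to the function $g$, we get:

\begin{cor}
Let $X$ be as in Theorem \ref{odd} and let $f\in\SR_0(X)$.\\
$\bullet$ The function $\sign(f)$ is a sum of signs of polynomial functions.\\
$\bullet$ It is the sign of one polynomial function if and only if $\Z(f)$ is Zariski closed.\\
$\bullet$ The set $\{f>0\}$ has the form $\{p>0\}$ with $p\in\Pol(X)$ if and only if it does not meet the Zariski closure of its boundary.
\end{cor}

\subsection{The case of topological manifolds}

The $C^1$ hypothesis in Theorem D cannot be replaced by a topological one.

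\begin{prop}
There exist a central real algebraic set $X$ homeomorphic to $\R^2\times\PP^2(\R)$ and a rational continuous function on $X$ whose sign is not algebraically constructible.
\end{prop}

\begin{proof}
\emph{A surface with a curve.} Consider the torus $\{u^2+v^2=1\}\times\PP^1(\R)$, with angular coordinates $\theta\in\R/2\pi\mathbb Z$ and $\psi\in\R/\pi\mathbb Z$. It contains the three curves
$$A=\{\psi=0\},\qquad A'=\{\psi=\pi/2\},\qquad A''=\{\psi=2\theta\}.$$
They are the graphs of the regular maps $(1:0)$, $(0:1)$ and $(u^2-v^2:2uv)$. Their complement consists of eight open discs $P_i,Q_i$, with $i\in\mathbb Z/4$. These are defined by $i\pi/2<\theta-\psi/2<(i+1)\pi/2$, with $0<\psi<\pi/2$ for $P_i$ and $\pi/2<\psi<\pi$ for $Q_i$. We choose one point in the interior of each of the following edges, named after the two discs they separate:
$$\begin{array}{ll}
Q_0P_1,\ Q_1P_2&\text{on }A,\\
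P_0Q_0,\ P_1Q_1&\text{on }A',\\
P_0P_1,\ P_2P_3,\ Q_1Q_2,\ Q_2Q_3&\text{on }A''.
\end{array}$$
Let $N$ be the torus blown up at these eight points, and let $E_N$ be the strict transform of $A\cup A'\cup A''$. The surface $N\setminus E_N$ consists of the eight discs and of eight open intervals. Each interval joins two discs, and the orientation coming from the torus is reversed across it. The graph formed by the eight edges above is connected, and its only cycle is the triangle $P_0Q_0P_1$. So $N\setminus E_N$ is a non-orientable surface with the homotopy type of a circle, i.e.\ an open M\"obius band. Hence the quotient $N/E_N$ is homeomorphic to $\PP^2(\R)$.

\emph{A family.} Each curve carries an even number of chosen points. We group them into four pairs, each pair lying on one curve. A pair is cut out on its curve by a secant line of the circle. Let $\gamma(y)=1+\varepsilon y_1/(1+y_1^2)$ for $y=(y_1,y_2)\in\R^2$ and small $\varepsilon>0$, and put
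$$M_0=\{(y,u,v)\in\R^4\,|\,(u^2+v^2)^2=\gamma(y)\}\times\PP^1(\R).$$
The same formulas define three hypersurfaces of $M_0$, and the four lines cut out on them disjoint nonsingular subvarieties of codimension two in $M_0$. Let $M$ be the blowing-up of $M_0$ along these subvarieties, and let $E$ be the strict transform of the union of the three hypersurfaces. Since $\gamma$ is uniformly close to $1$, the pair $(M,E)$ is homeomorphic to $\R^2\times(N,E_N)$ over $\R^2$.

\emph{Contraction.} We contract $E$ onto $\R^2$ by the blowing-down construction of \cite{AK}. We can embed $M$ as an algebraic set with coordinates $(y,w)$, where $w=(u,v,w')$ and $w'$ lies in a unit sphere. Let $h$ be a polynomial whose zero set in $M$ is $E$, and set
$$X=\{(y,tw,t)\,|\,(y,w)\in M,\ t=h(y,w)\}.$$
This set is algebraic. Outside $t=0$ it is defined by clearing denominators in the equations of $M$ and in $t=h$, and we multiply these equations by $t$. We add the equation obtained by homogenizing $(u^2+v^2)^2+|w'|^4=\gamma(y)+1$ with respect to $w$. For $t=0$ it leaves exactly the plane $Y=\R^2\times\{0\}$. The set $X\setminus Y$ is isomorphic to $M\setminus E$ and is dense in $X$. So $X$ is central, and it is homeomorphic to $\R^2\times(N/E_N)$.

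The function $f=\sqrt{\gamma(y)}-y_2$ is continuous on $X$. On $M\setminus E$ it equals the regular function $u^2+v^2-y_2$, so $f\in\SR_0(X)$. The set $\Z(f)\cap Y$ is one of the two connected components of the irreducible curve $y_2^2=\gamma(y)$, and it is not Zariski constructible. But the set where a sum of signs of polynomials is even is always Zariski constructible. Hence $\sign(f)\notin\A(X)$.
\end{proof}

\end{document}
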